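# Dynamical symmetry breaking in 5-dimensional spacetime with orbifold $S^1/Z_2$: the vacuum of every simple gauge group and a two-step breaking of $SU(3)\otimes SU(3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global minimum of the one-loop Wilson-line potential of pure Yang–Mills theory on flat $M^4\times S^1/Z_2$ is determined for every compact simple group and every pair of parities, inner or outer. Gauge loops alone can lower the rank and can select parities that do not commute. This corrects and completes the existing classification of stable orbifolds. It is then shown that the extra-dimensional gauge field can break $SU(3)_C\otimes SU(3)_H$ first to $SU(3)_C\otimes SU(2)_L$ and then break the electroweak symmetry, with an arbitrarily small ratio of scales. The smallest unitary group with diagonal parities that allows this is $SU(8)$. An explicit $SU(8)$ model is given, and its global minimum is established analytically.

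## 1. Introduction

A unified gauge theory needs a mechanism that reduces its symmetry to that of the Standard Model (SM). An extra dimension $S^1/Z_2$ offers two. The parities at the fixed points remove part of the symmetry. The zero modes of the extra component $A_y$ then acquire a loop potential and may remove more, which is the Hosotani mechanism [1].

Hartanto, Zen, Kosasih and Handoko [2] used the parity $Z=\mathrm{diag}(1,1,1,-1,-1,-1)$ to break $SU(6)$ to $SU(3)_C\otimes SU(3)_H\otimes U(1)$. They proposed that the resulting scalars continue the breaking down to the electroweak scale, but did not compute a vacuum. Two questions remain. Which symmetry does the gauge dynamics select? Can $A_y$ perform both of the remaining steps?

The first question was studied for $SU(N)$ in [3, 4]. The most complete answer I know is that of Cacciapaglia et al., for the classical [5] and exceptional [6] groups. They compare commuting inner parities and leave $E_8$ undecided. Outer parities [7] are not treated.

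On the second question, $A_y$ has been used as the Higgs doublet of $SU(6)$ [8]. It has also been used to break unified groups to the SM [9]. In each of these models the Wilson line performs one step.

In this paper the first question is answered at one loop for all simple groups, by minimizing over the whole space of Wilson lines. The answer differs from [5, 6] for an infinite family of symplectic orbifolds, for $F_4$ and for $E_7$, and it settles $E_8$. The second question is answered by a model with three bulk fermions. The group-theoretical data come from the known theory of pairs of involutions [10–13]. The minimizations and the model are the new part.

Section 2 finds the vacuum of the pure gauge theory. Section 3 constructs the two-step breaking, and Section 4 summarizes the results and their limits.

## 2. Symmetry breaking in 5-dimensional spacetime for any simple group

Let $\mathfrak g$ be the Lie algebra of a compact simple group $G$. The boundary conditions at $y_0=0$ and $y_1=\pi R$ are
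$$A_\mu(y_i-y)=\sigma_iA_\mu(y_i+y),\qquad A_y(y_i-y)=-\sigma_iA_y(y_i+y),$$
where the $\sigma_i$ are automorphisms with $\sigma_i^2=1$. Denote their even and odd subspaces by $\mathfrak k_i$ and $\mathfrak p_i$. Throughout, $sp(n)$ has rank $n$.

A background $A_y$ can be gauged away at the cost of conjugating $\sigma_1$ by the Wilson line. Let $\mathfrak a$ be maximal abelian in $\mathfrak p_0\cap\mathfrak p_1$. The theorem of Hermann and Matsuki [10] states that $G=K_0\exp(\mathfrak a)K_1$, where $K_i=\exp\mathfrak k_i$. Every background is therefore gauge equivalent to one with parities $\sigma_0$ and $e^{\mathrm{ad}\,\theta}\sigma_1$. Its twist around the circle is
$$T(\theta)=e^{\mathrm{ad}\,\theta}\sigma_1\sigma_0,\qquad \theta\in\mathfrak a. \tag{1}$$
Write $\mathfrak l(\theta)$ for the fixed algebra of $T(\theta)$. The unbroken algebra $\mathfrak h(\theta)$ is its $\sigma_0$-even part.

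An eigenphase $\varphi$ of $T$ gives Kaluza–Klein masses $|2\pi j+\varphi|/2\pi R$, and the reflection identifies the towers of $\varphi$ and $-\varphi$. Up to a constant, the standard one-loop potential [1, 4, 14] is
$$V=\frac{3}{128\pi^6R^4}\sum_{k\ge1}\frac1{k^5}\Big[-3\,\mathrm{tr}_{\rm ad}T^k+4\sum_\psi w_k\,\mathrm{tr}_\psi T^k\Big]. \tag{2}$$
Here $\psi$ runs over bulk Dirac fermions. For a fermion of parity-even mass $M$,
$$w_k=\Big(1+kz+\frac{k^2z^2}{3}\Big)e^{-kz},\qquad z=2\pi RM .$$

This section has no fermions. The eigenphases of $T(\theta)$ are $\lambda(\theta)+\varphi$, where $\lambda$ is a weight of $\mathfrak a$ in $\mathfrak g$ and $\varphi$ is an eigenphase of $T(0)$ on that weight space. The nonzero weights are called roots. Minimizing $V$ means maximizing
$$W(\theta)=\sum_{\lambda>0}\sum_\varphi F(\lambda(\theta)+\varphi),\qquad F(\varphi)=\sum_{k\ge1}\frac{\cos k\varphi}{k^5}. \tag{3}$$

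Two identities follow directly from the series:
$$F(\varphi)=-\frac1{12}\int_0^\infty t^3\ln\big(1-2e^{-t}\cos\varphi+e^{-2t}\big)\,dt,\qquad F(\varphi)+F(\varphi+\pi)=\frac{F(2\varphi)}{16}. \tag{4}$$
The first shows that $F$ is strictly increasing and strictly convex as a function of $\cos\varphi$.

The unbroken algebra can be read off from the eigenphases. The pair $(\mathfrak l(\theta),\mathfrak h(\theta))$ is symmetric, and its restricted roots are the $\lambda$ with $\lambda(\theta)+\varphi\in2\pi\mathbb Z$, counted with multiplicity. These data determine a symmetric pair up to an ideal contained in $\mathfrak h$ [13]. The ideal is fixed by the centralizer $\mathfrak z$ of $\mathfrak a$ in $\mathfrak h(\theta)$, which does not depend on $\theta$. In particular, two points with the same eigenphases on every root space have isomorphic unbroken algebras.

**The list of parities.** If one parity is the identity, there is no Wilson line. If the two are conjugate under $G$, we may take $\sigma_0=\sigma_1$. Then every $\varphi$ vanishes, $W$ is maximal at $\theta=0$, and $\mathfrak h=\mathfrak k_0$.

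Matsuki [10] classified all other pairs; see also [11]. Up to Wilson lines, automorphisms of $\mathfrak g$ and exchange of the fixed points, they are the rows of Tables 1 and 2 and the cases (a)–(c) below.

In the tables the parities commute at $\theta=0$, and the pairs $(\mathfrak l(0),\mathfrak h(0))$ are those of Berger's list [12]. Each root has $m^+$ phases $\varphi=0$ and $m^-$ phases $\varphi=\pi$. The $m^+$ are the standard root multiplicities of $(\mathfrak l(0),\mathfrak h(0))$ [13]. The $m^-$ are the weight multiplicities of $\mathfrak g/\mathfrak l(0)$.

Unless a root system is named, $(m^+,m^-)$ is listed for the roots $e_i\pm e_j$, $2e_i$ and $e_i$, in that order. We write $r=\dim\mathfrak a$ and $d=n-2p\ge0$. In row 1, $g_\delta$ stands for $so$, $u$, $sp$ when $\delta=1,2,4$, with the overall trace removed for $\delta=2$, and $p<q\le N/2$. In row 2 the two complex structures have opposite orientations.

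**Table 1.** Pairs with $m^+\ge m^-$ for every root.

| | $\mathfrak g$ | $\mathfrak k_0$; $\mathfrak k_1$ | $\mathfrak l(0)$ | $r$ | $(m^+,m^-)$ | $\mathfrak h(0)$ |
|---|---|---|---|---|---|---|
| 1 | $g_\delta(N)$ | $g_\delta(p)+g_\delta(N-p)$; $g_\delta(q)+g_\delta(N-q)$ | $g_\delta(N-q+p)+g_\delta(q-p)$ | p | (δ,0), (δ−1,0), δ(N−p−q, q−p) | $g_\delta(p)+g_\delta(q-p)+g_\delta(N-q)$ |
| 2 | so(2n), n even | u(n); u(n)′ | so(2n−2)+u(1) | n/2−1 | (4,0), (1,0), (4,4) | u(n−1)+u(1) |
| 3 | so(2n) | u(n); so(2p)+so(2n−2p) | u(n) | p | (2,2), (1,0), (2d,2d) | u(p)+u(n−p) |
| 4 | su(2n) | sp(n); s(u(2p)+u(2n−2p)) | sp(n) | p | (4,4), (3,1), (4d,4d) | sp(p)+sp(n−p) |
| 5 | su(2n) | so(2n); sp(n) | s(u(n)+u(n)) | n−1 | $A_{n-1}$: (2,2) | u(n) |
| 6 | $e_6$ | sp(4); su(6)+su(2) | $f_4$ | 4 | $F_4$: long (1,0), short (1,1) | sp(3)+su(2) |
| 7 | $e_6$ | sp(4); $f_4$ | su(6)+su(2) | 2 | $A_2$: (4,4) | sp(3)+su(2) |
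| 8 | $e_6$ | su(6)+su(2); so(10)+u(1) | so(10)+u(1) | 2 | (4,2), (1,0), (4,4) | u(5)+u(1) |
| 9 | $e_6$ | so(10)+u(1); $f_4$ | $f_4$ | 1 | –, (7,1), (8,8) | so(9) |
| 10 | $e_7$ | su(8); so(12)+su(2) | $e_6$+u(1) | 4 | $F_4$: long (1,0), short (2,2) | u(6)+su(2) |
| 11 | $e_7$ | su(8); $e_6$+u(1) | so(12)+su(2) | 3 | (4,4), (1,0), – | u(6)+su(2) |
| 12 | $e_7$ | so(12)+su(2); $e_6$+u(1) | $e_6$+u(1) | 2 | (6,2), (1,0), (8,8) | so(10)+2u(1) |
| 13 | $e_8$ | so(16); $e_7$+su(2) | $e_7$+su(2) | 4 | $F_4$: long (1,0), short (4,4) | so(12)+2su(2) |

**Table 2.** Pairs with $m^+<m^-$ for the roots $2e_i$.

| | $\mathfrak g$ | $\mathfrak k_0$; $\mathfrak k_1$ | $\mathfrak l(0)$ | $r$ | $(m^+,m^-)$ | $\mathfrak h(0)$ |
|---|---|---|---|---|---|---|
| 14 | su(n) | so(n); s(u(p)+u(n−p)) | so(n) | p | (1,1), (0,1), (d,d) | so(p)+so(n−p) |
| 15 | sp(n) | u(n); sp(p)+sp(n−p) | u(n) | p | (2,2), (1,2), (2d,2d) | u(p)+u(n−p) |
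| 16 | $f_4$ | sp(3)+su(2); so(9) | sp(3)+su(2) | 1 | –, (3,4), (4,4) | sp(2)+2su(2) |
| 17 | $e_6$ | sp(4); so(10)+u(1) | sp(4) | 2 | (3,3), (0,1), (4,4) | 2sp(2) |
| 18 | $e_6$ | su(6)+su(2); $f_4$ | sp(4) | 1 | –, (3,5), (8,8) | sp(3)+su(2) |

The new vacua come from Table 2, so here is the weight counting behind it.

- In rows 14 and 15 the defining representation of $\mathfrak l(0)$ has weights $\pm e_i$ and $d$ zeros. The quotient $\mathfrak g/\mathfrak l(0)$ is its traceless symmetric square in row 14. In row 15 it is the symmetric square plus its conjugate.
- In row 16 the quotient is $(\Lambda^3\mathbf 6-\mathbf 6,\mathbf 2)$. The $\mathbf 6$ has weights $e_1,-e_1,0$, each twice.
- In rows 17 and 18 the quotient is $\Lambda^4\mathbf 8-\Lambda^2\mathbf 8$. In row 17 the $\mathbf 8$ has weights $(\pm e_1\pm e_2)/2$, each twice. In row 18 it has $\pm e_1$ twice each and four zeros.

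**Minimization for Table 1.** By Eq. (4), a root contributes
$$m^+F(\lambda)+m^-F(\lambda+\pi)=(m^+-m^-)F(\lambda)+\frac{m^-}{16}F(2\lambda). \tag{5}$$
Both coefficients are nonnegative, so $\theta=0$ maximizes all terms at once. Any other global maximum must also maximize each term. That requires $\lambda\in2\pi\mathbb Z$ when $m^+>m^-$, and $\lambda\in\pi\mathbb Z$ when $m^+=m^->0$. The eigenphases are then the same as at $\theta=0$, so every vacuum has $\mathfrak h\cong\mathfrak h(0)$.

**Minimization for Table 2.** Write the multiplicities as $(\alpha,\alpha)$, $(m^+,m^-)$, $(\beta,\beta)$, and put $\theta_i=e_i(\theta)$. Then
$$W=\frac\alpha{16}\sum_{i<j,\,\pm}F(2\theta_i\pm2\theta_j)+\sum_i\Big[\Big(m^++\frac\beta{16}\Big)F(2\theta_i)+m^-F(2\theta_i+\pi)\Big]. \tag{6}$$
The bracket is strictly convex in $\cos2\theta_i$, so it can be maximal only at $\cos2\theta_i=\pm1$. Among such points, the first sum takes its largest possible value exactly when all the signs agree.

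Modulo $\pi$ in each $\theta_i$, the global maximum is therefore at $\theta=0$ or at $\theta_*=(\pi/2,\dots,\pi/2)$. Since $F(0)-F(\pi)=\frac{31}{16}\zeta(5)$,
$$W(\theta_*)-W(0)=\frac{31}{16}\,\zeta(5)\,r\,\Delta,\qquad \Delta=m^--m^+-\frac\beta{16}. \tag{7}$$

At $\theta_*$ the restricted roots of $\mathfrak l$ are $e_i\pm e_j$ with multiplicity $\alpha$ and $2e_i$ with multiplicity $m^-$. They identify the symmetric pairs in Table 3. Matching the centralizer $\mathfrak z$, computed at $\theta=0$, then gives $\mathfrak h(\theta_*)$. When $\beta>0$, the twist $T(\theta_*)$ has eigenvalues $\pm i$, so the two parities do not commute.

**Table 3.** The point $\theta_*$.

| | $\Delta$ | symmetric pair | $\mathfrak z$ | $\mathfrak h(\theta_*)$ |
|---|---|---|---|---|
| 14 | 1−d/16 | sp(p)/u(p) | so(d) | u(p)+so(d) |
| 15 | 1−d/8 | 2sp(p)/sp(p) | p·u(1)+u(d) | sp(p)+u(d) |
| 16 | 3/4 | so(6)/so(5) | 3su(2) | sp(2)+su(2) |
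| 17 | 3/4 | so(7)/(so(5)+so(2)) | 2su(2) | sp(2)+u(2) |
| 18 | 3/2 | so(7)/so(6) | sp(2)+su(2) | su(4)+su(2) |

**The remaining pairs.** Cases (a) and (b) are rows 3 and 4 with $2p$ replaced by an odd number $2p+1\le n$. Take row 3 or 4 for $n-1$ on the first $2n-2$ components of the defining representation. Let the second parity be $\mathrm{diag}(1,-1)$ on the last two.

The off-diagonal blocks add roots $e_i$ with phases $\varphi=\pm\pi/2$. Each phase occurs $\kappa=2$ times in (a) and $\kappa=4$ times in (b). These roots contribute $(\kappa/16)\sum_iF(2\theta_i+\pi)$, which in effect raises $m^-$ for $2e_i$ by $\kappa/16$. This still leaves $m^-<m^+$, so Eq. (5) applies and the vacuum is $\theta=0$. The unbroken algebras are
$$\text{(a)}\quad u(p)+u(n-p-1),\qquad\qquad \text{(b)}\quad sp(p)+sp(n-p-1)+u(1). \tag{8}$$

Case (c) occurs in $so(8)$. Let $\tau_0\ne\tau_1$ be transpositions in the triality group $S_3$ that commutes with $G_2$, and let $\iota$ be an involution in $G_2$. Each $\sigma_i$ is $\tau_i$ or $\tau_i\iota$. With no factor $\iota$ or with one, there is no Wilson line, and $\mathfrak h$ is the algebra of $G_2$ or $so(4)$ respectively.

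With two factors, $T(0)$ has order three and splits the adjoint into $\mathbf{14}+\mathbf 7+\mathbf 7$. Summing over the positive roots of $G_2$,
$$W=\sum_{\rm long}F(\lambda)+\frac1{81}\sum_{\rm short}F(3\lambda).$$
This is maximal at $\theta=0$, and all its maxima have the same eigenphases. Here $\mathfrak h=so(4)$.

The list is now exhausted, and we have proved the following.

**Result 1.** *In pure Yang–Mills theory on flat $M^4\times S^1/Z_2$ with two nontrivial parities, the unbroken algebra at every global minimum of the one-loop potential is:*

- *$\mathfrak k_0$ for conjugate parities;*
- *$\mathfrak h(0)$ for Table 1, and the algebras just given for cases (a)–(c);*
- *for Table 2, $\mathfrak h(\theta_*)$ if $\Delta>0$ and $\mathfrak h(0)$ if $\Delta<0$, the two being degenerate if $\Delta=0$.*

Rows 8 and 12 reproduce the potentials (3.10) and (3.21) of [6] after the shift $\theta_1\to\theta_1+\pi$. Row 13 decides the $E_8$ case. Three of the differences from the arXiv texts of [5, 6] can be checked by a second route.

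1. **Symplectic groups.** Ref. [5] finds $u(p)+u(n-p)$ stable throughout row 15. For $d<8$ the vacuum is instead $sp(p)+u(d)$, whose rank is lower by $p$. With equal phases, Eq. (6) is Eq. (2.58) of [5] plus a term $pF(2\theta+\pi)$. The isomorphism $sp(2)=so(5)$ confirms this term: row 15 with $(n,p)=(2,1)$ must agree with row 1 with $(\delta,N,p,q)=(1,5,1,2)$, and it does.

2. **$F_4$.** Ref. [6] lists $sp(2)+2su(2)$ as stable. The global minimum has the smaller algebra $sp(2)+su(2)$, of rank three. There $T$ has order four, with eigenvalues $1,-1,i,-i$ occurring $18,18,8,8$ times. Hence $\sum_k\mathrm{tr}\,T^k/k^5=\frac{21}{32}\zeta(5)$, against $-\frac94\zeta(5)$ at the commuting point. This sum is $2W$ up to a constant, and the difference agrees with Eq. (7).

3. **$E_7$.** In row 10, Ref. [6] prefers $2su(4)+u(1)$ to $u(6)+su(2)$. At a commuting point, Eq. (2) depends only on $\dim\mathfrak l$ and decreases with it. The two dimensions are $63$ and $79$, so $u(6)+su(2)$ is lower.

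## 3. The Higgs doublet in 4-dimensional spacetime

For the parity $Z$ of [2] at both fixed points, Result 1 says that gauge loops cause no further breaking. Matter fields cannot make $A_y$ produce the desired chain either, as the following count shows.

Diagonal parities split the fundamental of $SU(N)$ into four blocks $(\pm,\pm)$. The zero modes of $A_y$ connect a block only to its partner, the block with both signs reversed. Let $SU(3)_C$ and $SU(3)_H$ each act on a block of size three.

If these two blocks are partners, a Wilson line preserves colour only when its three phases are all $0$ or all $\pi$. It then preserves $SU(3)_H$ too. Otherwise, let the partner of the $H$ block have size $n$. For $n\le1$ an $SU(2)$ inside $SU(3)_H$ survives every Wilson line. Both steps therefore require $N\ge3+3+2=8$.

Accordingly, take $SU(8)$ with
$$P_0=\mathrm{diag}(+,+,+,+,+,+,-,-),\qquad P_1=\mathrm{diag}(-,-,-,+,+,+,-,-). \tag{9}$$
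The parity $P_0$ preserves $SU(6)$, on which $P_1$ acts as $Z$ does. Together they leave $SU(3)_C\otimes SU(3)_H\otimes SU(2)\otimes U(1)^2$. The zero modes of $A_y$ are two colourless triplets of $SU(3)_H$, which is the scalar content of the simplest little Higgs [15].

In the fundamental, $T$ is $-1$ on components $1,2,3$ and $+1$ on component $4$. It rotates the $(6,7)$ plane by an angle $a$ and the $(5,8)$ plane by an angle $b$, where we may take $0\le b\le a\le\pi$. Thus
$$t_k\equiv\mathrm{tr}_{\mathbf 8}T^k=3(-1)^k+1+2\cos ka+2\cos kb .$$
Use the $SU(5)$ hypercharge $Y=\mathrm{diag}(-\frac13,-\frac13,-\frac13,\frac12,\frac12,0,0,0)$. The unbroken group is
$$\begin{aligned}
0=b<a<\pi:&\quad SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)^2,\\
0<b<a<\pi:&\quad SU(3)_C\otimes U(1)_{\rm em}\otimes U(1)^2 .
\end{aligned} \tag{10}$$
In the first phase, the $(4,8)$ and $(5,8)$ entries of $A_y$ form a doublet with $Y=\frac12$. Its expectation value is measured by $b$.

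Now add one massless adjoint Dirac fermion and two Dirac fermions in the $\mathbf{28}$, all periodic up to $T$. The two $\mathbf{28}$'s have opposite intrinsic parities and are joined by a mass $M$, as in [14]. This content is vector-like. Since $\mathrm{tr}_{\mathbf{28}}T^k=(t_k^2-t_{2k})/2$, Eq. (2) becomes, up to a constant and its prefactor,
$$U(a,b)=\sum_{k\ge1}\frac{(1+4w_k)\,t_k^2-4w_k\,t_{2k}}{k^5}. \tag{11}$$
Take $5\le z\le5.5$. The weights decrease with $kz$, so $w_1>1/16$ and $w_k<0.0021$ for $k\ge2$.

**Expansion about $(\pi/2,0)$.** At this point $t_k=0$ for odd $k$, and $t_{2j}=6+2(-1)^j$. Let $\delta_k$ be the deviation of $t_k$ from these values, and let $U_0=U(\pi/2,0)$. Then, exactly,
$$U-U_0=\sum_k\frac{(1+4w_k)\delta_k^2}{k^5}+\sum_j\frac{\gamma_j\,\delta_{2j}}{j^5},\qquad \gamma_j=\frac{3+(-1)^j}{8}(1+4w_{2j})-4w_j. \tag{12}$$
With $\xi=\pi/2-a$,
$$\delta_{2j}=-4\sin^2jb-4(-1)^j\sin^2j\xi .$$
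For $j\ge2$ the $\gamma_j$ are positive. They are at most $1/4$ for odd $j$ and at most $1/2$ for even $j$, and $\gamma_2>0.48$.

Define
$$\mu(z)=-\sum_{j\ge1}\frac{\gamma_j}{j^3}=4w_1-\frac9{32}\zeta(3)+\epsilon,\qquad|\epsilon|<0.003. \tag{13}$$
This is continuous in $z$, with $\mu(5)>0.04$ and $\mu(5.5)<-0.06$. Every value in the window $|\mu|\le0.007$ is therefore attained, and we work in that window. On the line $a=\pi/2$, dominated convergence gives
$$U-U_0=4\mu b^2+o(b^2), \tag{14}$$
so $\mu$ is proportional to the squared mass of the doublet.

**A global lower bound.** Put
$$x=\cos a,\qquad c=\cos b,\qquad v=1-c,\qquad s=1-c^2,\qquad u=s-x^2 .$$
Then $x\le c$ and $|u|\le1$. Also $\delta_1=2(x-v)$ and $\delta_2=-4u$, so the first sum in Eq. (12) is at least $5(x-v)^2+u^2/2$.

For the second sum we use $\sin^2j\phi\le j^2\sin^2\phi$. Its $b$-dependent part is
$$4\mu s+4\sum_{j\ge2}\gamma_j\frac{j^2s-\sin^2jb}{j^5}\ \ge\ 4\mu s+0.24\,s^2,$$
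where only $j=2$ was kept, with $4s-\sin^22b=4s^2$.

In its $a$-dependent part, drop the nonnegative terms with odd $j\ge3$ and eliminate $\gamma_1$ by Eq. (13). This part is at least
$$4x^2\Big(\gamma_1-\sum_{j\ \rm even}\frac{\gamma_j}{j^3}\Big)\ \ge\ -4\mu x^2-\Big(\frac{11}8\zeta(3)-1\Big)x^2\ \ge\ -4\mu x^2-\frac23x^2 .$$
Altogether,
$$U-U_0\ \ge\ B+4\mu u,\qquad B=5(x-v)^2+\frac{u^2}2+0.24\,s^2-\frac23x^2. \tag{15}$$

**The region $c\le0.8$.** Since $u^2/2\ge u/3-1/18$,
$$B\ \ge\ 4\Big(x-\frac{5v}4\Big)^2-\frac54v^2+g(s),\qquad g(s)=\frac s3+0.24\,s^2-\frac1{18}.$$

For $0.55\le c\le0.8$, drop the square. What remains is concave in $c$ and exceeds $0.04$ at both endpoints.

For $c\le0.55$ we have $x\le c\le5v/4$. The first two terms are then smallest at $x=c$, where they equal $19c^2-20c+5$. If $c\ge0$, this gives $B\ge-\frac5{19}+g(0.6975)>0.03$. If $c<0$, it gives $B>4$.

Thus $B>0.03>4|\mu|$ throughout the region. Hence $U>U_0$ there, and it contains no global minimum.

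**The region $c>0.8$.** Here $v<0.2$ and $s\ge1.8\,v$. With $\rho=x-15v/13$,
$$5(x-v)^2-\frac23x^2=\frac{13}3\rho^2-\frac{10}{13}v^2 .$$
Since $0.24\cdot1.8^2>10/13$, Eq. (15) gives
$$U-U_0\ \ge\ \frac{13}3\rho^2+\frac{u^2}2+4\mu u. \tag{16}$$

Suppose first that $\mu\ge0$. If $u\ge0$, the right side is nonnegative and vanishes only for $\rho=u=0$. In that case $1.8\,v\le(15v/13)^2$, which forces $v=x=0$.

If instead $u<0$, then $1.8\,v<x^2\le|x|$. It follows that $|\rho|>|x|/3$ and $|u|\le x^2$. The right side then exceeds $(13/27-4\mu)x^2>0$. So for $\mu\ge0$ the point $(\pi/2,0)$ is the unique global minimum.

Now suppose that $\mu<0$. By Eq. (14) the minimum lies below $U_0$. On the line $b=0$ we have $u\le0$, and Eq. (16) gives $U\ge U_0$. Every global minimum therefore has $b>0$.

At such a minimum the right side of Eq. (16) is negative. This implies $u\le8|\mu|$ and $|\rho|\le1.4|\mu|$. Hence $|x|\le15v/13+1.4|\mu|<1/4$, and
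$$1.8\,v\ \le\ u+x^2\ \le\ 8|\mu|+\frac14\Big(\frac{15}{13}v+1.4|\mu|\Big).$$
It follows that $v\le6|\mu|$ and $|x|\le9|\mu|$. This proves the second result.

**Result 2.** *Let $5\le z\le5.5$ and $|\mu(z)|\le0.007$.*

- *For $\mu\ge0$, the unique global minimum of the one-loop potential is $(a,b)=(\pi/2,0)$. There $SU(3)_H$ is broken to $SU(2)_L$, and $A_y$ contains one Higgs doublet.*
- *For $\mu<0$, every global minimum also breaks the electroweak symmetry, preserves colour and electric charge, and satisfies*
$$0<1-\cos b\le6|\mu|,\qquad|\cos a|\le9|\mu| .$$

The $W$ boson and its heavy charged partner in $SU(3)_H$ have masses $b/2\pi R$ and $a/2\pi R$. For $\mu<0$, Result 2 gives
$$0<\frac{m_W}{m_{W'}}\le2.4\sqrt{|\mu|}. \tag{17}$$
The electroweak transition is thus continuous in $M$. The two scales can be separated by any factor without changing the field content.

## 4. Summary

The one-loop vacuum of pure gauge theory on flat $S^1/Z_2$ has been found for all simple groups and all parities. Comparing commuting parities is not sufficient. For $F_4$ and for an infinite family of symplectic orbifolds, gauge loops select a vacuum of lower rank with non-commuting parities, although both parities are inner.

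The chain proposed in [2] cannot be driven by $A_y$ in $SU(6)$ or $SU(7)$ with diagonal parities. It is realized in $SU(8)$ at the global minimum of the one-loop potential, with no elementary scalars.

The $SU(8)$ model is a symmetry-breaking sector and not a complete phenomenological model. The small ratio in Eq. (17) requires tuning $M$, and higher loops will shift its critical value. Two additional $U(1)$ factors and some zero modes of the adjoint fermion remain massless. Quarks, leptons and the measured Higgs mass have not been addressed.
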